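# Homological transcendence degree beyond regular and doubly noetherian algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli and Zhang computed the homological transcendence degree Htr of the quotient ring of an Artin–Schelter regular domain, and of other graded domains under extra noetherian and Auslander hypotheses. We remove finite global dimension from the first result and the extra hypotheses from the second. We show that a division subalgebra of such a quotient ring has the same Htr exactly when it has finite index. We also prove that every division algebra of finite Htr is homologically uniform, which answers a question of theirs.

## 0. Introduction

Throughout, $k$ is a field, $\otimes=\otimes_k$ and $S^e=S\otimes S^\circ$. Modules are left modules and bimodules are $k$-central. "Noetherian", "Goldie" and "Ore" are two-sided conditions. For a simple artinian algebra $S$, Yekutieli and Zhang [YZ] define

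$$\operatorname{Htr}S=\operatorname{injdim}S^e,\qquad \operatorname{H_1tr}S=\sup\{i:\operatorname{Ext}^i_{S^e}(S,S^e)\ne0\},\qquad \operatorname{H_2tr}S=\sup_U\operatorname{injdim}(S\otimes U),$$

where $U$ ranges over division algebras. One has $\operatorname{H_1tr}\le\operatorname{Htr}\le\operatorname{H_2tr}$. If the three are equal and finite, $S$ is *homologically uniform*.

### Previous results

Let $A$ be a connected graded Ore domain. Let $Q=Q(A)$ be its quotient division ring, and let $Q_0$ be the degree zero part of its graded quotient ring. The following are proved in [YZ].

1. If $A$ is Artin–Schelter (AS) regular, then $\operatorname{Htr}Q=\operatorname{gldim}A$ (Theorem 0.2).
2. Suppose $A$ **and $A\otimes Q^\circ$** are noetherian. If $A$ is AS Gorenstein, then $\operatorname{Htr}Q=\operatorname{injdim}A$. If $A$ has an **Auslander** balanced dualizing complex, then $\operatorname{Htr}Q=\operatorname{cd}A$ (Theorem 0.3).
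3. If $A$ is AS regular **and $Q_0^e$ is noetherian**, then $\operatorname{Htr}Q_0=\operatorname{gldim}A-1$ (Proposition 5.4).

To my knowledge, (1) and (2) have not been improved. The closest later work is by Lauritzen and Thomsen [LT]. They prove the twisted Calabi–Yau property of $Q_0$ for noetherian AS regular domains with nontrivial centre. For a class of division algebras containing those in Theorem B below, they also show that if one index of a division subalgebra is finite, then the two indices are equal. Criteria for an index to be finite were given by Schofield [Sc] for stratiform rings, and by Bell [Be] in GK-dimension less than three.

### New results

A module is $\mathrm{FP}_\infty$ if it has a resolution by finitely generated free modules. Call $S$ **strongly rigid of dimension $n$** if $S$ is $\mathrm{FP}_\infty$ over $S^e$, and $\operatorname{Ext}^i_{S^e}(S,S^e)$ is zero for $i\neq n$ and an invertible bimodule for $i=n$. The projective dimension of $S$ may be infinite.

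Consider two conditions on a connected graded algebra $A$.

* **(G$_n$)** The module $k$ is $\mathrm{FP}_\infty$. The spaces $\operatorname{Ext}^i_A(k,A)$ and $\operatorname{Ext}^i_{A^\circ}(k,A)$ vanish for $i\ne n$ and are one-dimensional for $i=n$.
* **(D$_n$)** $A$ is noetherian and prime, and has a balanced dualizing complex $R$ with $\xi(R)=n$.

Here $\xi(R)$ is the unique $i$ with $Q(A)\otimes_AH^{-i}(R)\neq0$ [YZ, §4]. It equals $\operatorname{cd}A$ if $R$ is Auslander [YZ, proof of Theorem 6.9(b)]. Every AS regular algebra of dimension $n$ satisfies (G$_n$) [YZ, §4], as does every noetherian AS Gorenstein algebra of dimension $n$.

**Theorem A.** *Let $A$ be a prime Goldie algebra. In each case below, $S$ is strongly rigid of dimension $m$ and homologically uniform, and $\operatorname{Htr}S=m$.*

1. *$A$ is connected graded and satisfies (G$_n$) or (D$_n$); $S=Q(A)$ and $m=n$.*
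2. *$A\neq k$ is a domain as in (1); $S=Q_0$ and $m=n-1$.*
3. *$A$ has a connected filtration and $S=Q(A)$. Either $\operatorname{gr}A$ satisfies (G$_m$), or $\operatorname{gr}A$ is noetherian with a balanced dualizing complex and $m=\xi(R_A)$, where $R_A$ is the rigid dualizing complex of $A$.*

This contains the three results above, without the hypotheses in bold and without finite global dimension. The next theorem sharpens the conclusion, already for AS regular algebras.

**Theorem B.** *Let $D$ be a strongly rigid division algebra of dimension $n$.*

1. *For every division algebra $U$ we have $\operatorname{injdim}(U\otimes D^\circ)\le n$. Equality holds if and only if $D$ embeds in a matrix algebra over $U$.*
2. *A division subalgebra $C\subseteq D$ has $\operatorname{Htr}C=n$ if and only if $D$ is finite-dimensional over $C$ on the left, if and only if it is so on the right.*

Part (2) is a form of property (TD6) of [YZ, §1], for which no generalization was obtained there. For example, if $A$ and $A'$ are AS regular Ore domains of the same dimension, then every embedding $Q(A)\to Q(A')$ or $Q_0(A)\to Q_0(A')$ has finite index.

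The last two theorems have no finiteness hypotheses. Put

$$\beta(S)=\inf\{\operatorname{pd}_{S^e}B: S\text{ is a sub-bimodule of }B\}.$$

**Theorem C.** *For every simple artinian algebra $S$,*
$$\operatorname{Htr}S=\operatorname{H_2tr}S=\beta(S).$$
*If this number is finite, it equals $\operatorname{H_1tr}S$, so $S$ is homologically uniform.*

This answers the question after [YZ, Definition 1.1]. It also gives $\operatorname{H_2tr}S=\operatorname{H_2tr}S^\circ$, which was asked after [YZ, Proposition 1.7].

**Theorem D.** *For every division algebra $D$ and a central variable $t$, we have $\operatorname{Htr}D(t)=\operatorname{Htr}D+1$. The analogous formula for $D(t;\alpha)$, asked about in [YZ, §2], is false in general.*

I do not settle [YZ, Question 0.1], or the rigidity and finiteness parts of [YZ, Question 7.9]. I also do not claim that $\xi(R)=\operatorname{cd}A$ without the Auslander condition.

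**Sources of ideas.** The invariant $\beta$ is modelled on characteristic modules for groups [BDT], and Proposition 1.3 on an argument of Farrell [Fa]. Proposition 2.2 follows Ranicki's use of Novikov completions [Ra]. Theorem B(2) is an analogue of Strebel's theorem on Poincaré duality groups [St]. Theorem B(1) is in the spirit of Resco's results on rational function fields [Re]. The countable case in §4 uses methods of Emmanouil–Talelli [ET] and Ballas [Ba].

## 1. Bimodules containing the diagonal

If $S=M_r(D)$, the Morita equivalence between $S^e$ and $D^e$ matches the diagonal bimodules and preserves all the notions above. So, outside §2, we work with a division algebra $D$ and put $\Lambda=D^e$. The flip anti-automorphism of $\Lambda$ lets us regard right $\Lambda$-modules as bimodules too.

**Lemma 1.1.** *Let $R'\subseteq R$ be rings. Suppose $R$ is flat as a right $R'$-module and has $R'$ as a direct summand as a left $R'$-module. Then $\operatorname{injdim}R'\le\operatorname{injdim}R$.*

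*Proof.* The group $\operatorname{Ext}^i_{R'}(M,R')$ is a summand of $\operatorname{Ext}^i_{R'}(M,R)=\operatorname{Ext}^i_R(R\otimes_{R'}M,R)$. ∎

**Lemma 1.2.** *Suppose $D\subseteq B$ with $\operatorname{pd}_\Lambda B\le n$. Let $U$ be a division algebra and $\Gamma=D\otimes U^\circ$. Then injective $\Gamma$-modules have projective dimension at most $n$, and projective $\Gamma$-modules have injective dimension at most $n$. In particular, $\operatorname{H_2tr}D\le\beta(D)$.*

*Proof.* Let $M$ be a $\Gamma$-module. The exact functor $-\otimes_DM$ takes $\Lambda$ to the free $\Gamma$-module $D\otimes M$. Thus $M$ embeds in $B\otimes_DM$, which has projective dimension at most $n$. If $M$ is injective, this embedding splits.

The exact functor $\operatorname{Hom}_D(-,M)$ takes a free $\Lambda$-module to a product of copies of $\operatorname{Hom}_k(D,M)$. This module is coinduced from $U^\circ$, hence injective over $\Gamma$. So $\operatorname{Hom}_D(B,M)$ has injective dimension at most $n$. Restriction gives a surjection $\operatorname{Hom}_D(B,M)\to M$, which splits if $M$ is projective. ∎

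**Proposition 1.3.** *If $D$ is strongly rigid of dimension $n$, then $\operatorname{H_1tr}D=\operatorname{Htr}D=\operatorname{H_2tr}D=\beta(D)=n$.*

*Proof.* Let $P_\bullet\to D$ be a resolution by finitely generated free $\Lambda$-modules. Put $P^i=\operatorname{Hom}_\Lambda(P_i,\Lambda)$ and $N=\operatorname{coker}(P^{n-1}\to P^n)$. Then
$$0\to P^0\to P^1\to\cdots\to P^n\to N\to0 \tag{1}$$
is exact, and $N$ contains the invertible bimodule $E=\operatorname{Ext}^n_\Lambda(D,\Lambda)$. Hence $D$ embeds in $E^{-1}\otimes_DN$, which has projective dimension at most $n$. By Lemma 1.2,
$$n=\operatorname{H_1tr}D\le\operatorname{Htr}D\le\operatorname{H_2tr}D\le\beta(D)\le n.\qquad∎$$

## 2. Proof of Theorem A

Let $A$ be connected graded with $k$ of type $\mathrm{FP}_\infty$. Then the minimal graded free bimodule resolution $P\to A$ has finitely generated terms, and $P\otimes_Ak$ resolves $k$ [YZ, Lemma 4.3].

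Let $T$ be the Ore localization of $A$ at all regular elements, or at all homogeneous regular elements, when it exists. Then $T\otimes_AP\otimes_AT$ resolves $T$. So $T$ is $\mathrm{FP}_\infty$ over $T^e$, and flatness gives
$$\operatorname{Ext}^i_{T^e}(T,T^e)\cong T\otimes_A\operatorname{Ext}^i_{A^e}(A,A^e)\otimes_AT. \tag{2}$$

**Lemma 2.1.** *Under (G$_n$) or (D$_n$), the bimodule $\operatorname{Ext}^i_{T^e}(T,T^e)$ is zero for $i\ne n$ and invertible for $i=n$. When $T$ is graded, it is invertible as a graded bimodule.*

*Proof.* Under (D$_n$), this is [YZ, Proposition 4.2] and its graded version. The hypotheses of that proposition hold by [YZ, Proposition 4.4(b) and Lemma 4.8].

Assume (G$_n$), and put $P^\vee=\operatorname{Hom}_{A^e}(P,A^e)$. As left $A$-modules, its terms are graded free with gradings bounded below. The complex
$$k\otimes_AP^\vee=\operatorname{Hom}_A(P\otimes_Ak,A)$$
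has one-dimensional cohomology, in degree $n$.

By graded Nakayama, a map between such free modules that is injective modulo $A_{>0}$ is split injective. We can therefore cancel contractible summands successively, starting in degree $0$. This writes $P^\vee$ as the sum of a contractible complex and a free complex whose differential vanishes modulo $A_{>0}$. The latter must be a single free module of rank one in degree $n$.

The same argument applies on the right. So $P^\vee$ has cohomology only in degree $n$, where it is a shift of $A^\sigma$ for a graded automorphism $\sigma$. This automorphism extends to $T$, and (2) finishes the proof. ∎

With Proposition 1.3, this proves Theorem A(1). For the other parts we descend to degree zero.

**Proposition 2.2.** *Suppose the graded localization is $T=S[t^{\pm1};\alpha]$, where $S=T_0$ and $\deg t>0$. Then, naturally in the $S$-bimodule $X$,*
$$\operatorname{Ext}^i_{S^e}(S,X)\cong\operatorname{Ext}^{i+1}_{T^e}(T,\,T\otimes_SX\otimes_ST)_0\qquad(i\geq 0). \tag{3}$$

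*Proof.* Rescale the grading so that $\deg t=1$. For a graded $A$-bimodule $Y$, put $c(Y)=\operatorname{Hom}_{A^e}(P,Y)_0$. Each term of this complex is a finite sum of components of $Y$. So $c$ is exact and commutes with degreewise limits and colimits. If $Y$ is a graded $T$-bimodule, then $c(Y)$ computes $\operatorname{Ext}^*_{T^e}(T,Y)_0$.

Put $I_{pq}=T_p\otimes_SX\otimes_ST_q$ and $I=\bigoplus I_{pq}$. Define $\hat I$ by $\hat I_d=\prod_{p+q=d}I_{pq}$. Let $I^+\subseteq\hat I$ consist of the elements whose support has $q$ bounded below. Define $I^-$ in the same way using $p$. There is an exact sequence of graded $T$-bimodules
$$0\to I\to I^+\oplus I^-\to\hat I\to0. \tag{4}$$

The functor $Y\mapsto Y_0$, from graded $T$-bimodules to $S$-bimodules, is exact and preserves projectives. Its right adjoint is $X\mapsto\hat I$: a map $\phi:Y_0\to X$ corresponds to
$$y\mapsto\big(t^p\otimes\phi(t^{-p}yt^{-q})\otimes t^q\big)_{p+q=d}\qquad(y\in Y_d).$$
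Hence $H^ic(\hat I)=\operatorname{Ext}^i_{S^e}(S,X)$. By (4) and symmetry, it remains to show that $c(I^+)$ is acyclic.

Let $I^+_{\ge l}$ be the $A$-sub-bimodule supported on $q\ge l$. The layer $Y=I^+_{\ge l}/I^+_{\ge l+1}$ is a left $T$-module and is killed on the right by $A_{>0}$. Therefore
$$c(Y)=\operatorname{Hom}_T(T\otimes_AP\otimes_Ak,\,Y)_0 .$$
This is acyclic, because $T\otimes_AP\otimes_Ak$ is a graded projective resolution of $T\otimes_Ak=0$.

It follows that each $c(I^+_{\ge l}/I^+_{\ge l'})$ is acyclic. So is $c(I^+_{\ge l})$, being the limit of a surjective tower of acyclic complexes. Taking the union over $l$ shows that $c(I^+)$ is acyclic. ∎

*Proof of Theorem A(2), (3).* Suppose $A$ satisfies (G$_n$) or (D$_n$), and that $T$ is as in Proposition 2.2 with $S$ simple artinian.

The right side of (3) commutes with filtered colimits in $X$. A module whose functors $\operatorname{Ext}^i$ all commute with filtered colimits is $\mathrm{FP}_\infty$ [Br]. So $S$ is $\mathrm{FP}_\infty$ over $S^e$. Taking $X=S^e$ gives
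$$\operatorname{Ext}^i_{S^e}(S,S^e)\cong\operatorname{Ext}^{i+1}_{T^e}(T,T^e)_0,$$
and by naturality this is an isomorphism of bimodules. Since $T$ is strongly graded, the degree zero part of an invertible graded $T$-bimodule is an invertible $S$-bimodule. By Lemma 2.1, $S$ is strongly rigid of dimension $n-1$. With Proposition 1.3, this proves (2).

For (3), apply the same argument to the Rees ring $L$ of $A$. Its graded localization is $Q(A)[t^{\pm1}]$ [YZ, Lemma 6.3(b)]. If $\operatorname{gr}A$ satisfies (G$_m$), then $L$ satisfies (G$_{m+1}$), by [YZ, Lemma 6.3(a)] and Rees's lemma. In the other case $L$ satisfies (D$_{m+1}$) [YZ, proof of Proposition 6.5]. ∎

If $A$ is AS regular of dimension $n$, formula (3) also gives $\operatorname{pd}_{Q_0^e}Q_0\le n-1$. Thus $Q_0$ is twisted Calabi–Yau for every AS regular Ore domain $A\ne k$, with no condition on the centre.

## 3. Proof of Theorem B

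Let $D$ be strongly rigid of dimension $n$. The kernel of $\Lambda\to D$ is finitely generated, so it is generated by elements $a_i\otimes1-1\otimes a_i$ with $1\le i\le r$. The $a_i$ generate $D$ as a division algebra. Indeed, if they generate $D'$, then $D\otimes_{D'}D\to D$ is injective, which forces $D'=D$. Choose the resolution $P_\bullet$ of Proposition 1.3 to begin with this presentation.

Fix a division algebra $U$. In this section put $\Gamma=U\otimes D^\circ$ and $\Phi=k\langle x_1,\dots,x_r\rangle$. For a $(U,\Phi)$-bimodule $V$, define a map of free $\Gamma$-modules
$$d_V:V\otimes D\to(V\otimes D)^r,\qquad v\otimes w\mapsto(vx_i\otimes w-v\otimes a_iw)_i .$$
If $V$ is a $(U,D)$-bimodule and $x_i$ acts as $a_i$, then $d_V$ is $V\otimes_D(P^0\to P^1)$, up to sign. Its kernel is then $V\otimes_D\operatorname{Hom}_\Lambda(D,\Lambda)$. So if $d_V$ is injective for one such $V\neq0$, then $n\ge1$.

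A right $\Gamma$-module is a $(D,U)$-bimodule $X$, and $X\otimes_\Gamma d_V$ is the map
$$\partial:X\otimes_UV\to(X\otimes_UV)^r,\qquad z\mapsto(zx_i-a_iz)_i .$$
Let $\operatorname{supp}z$ be the smallest $U$-subspace $W\subseteq V$ with $z\in X\otimes_UW$. It is finite-dimensional. We have $\operatorname{supp}(zx_i)=(\operatorname{supp}z)x_i$ and $\operatorname{supp}(a_iz)\subseteq\operatorname{supp}z$.

We use the following observation twice.

> (∗) In a $(D,U)$- or $(U,D)$-bimodule, a finite-dimensional $U$-subspace stable under the $a_i$ is stable under $D$.

This holds because its stabilizer is a division subalgebra: an injective endomorphism of a finite-dimensional space is bijective.

**Lemma 3.1.** *Suppose $D$ embeds in no $M_m(U)$. Let $V$ be a $(U,\Phi)$-bimodule and $V_0\subseteq V$ a finite-dimensional $U$-subspace. Then there is a finite-dimensional $W\subseteq V$ such that, for all $X$ and $z$,*
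$$\partial z\in(X\otimes_UV_0)^r\ \Longrightarrow\ z\in X\otimes_UW .$$
*If $V_0=0$, one can take $W=0$.*

*Proof.* Let $\mathcal S$ be the set of supports of elements $z$ with $\partial z\in(X\otimes_UV_0)^r$, as $X$ varies. Taking direct sums of the modules $X$ shows that $\mathcal S$ is closed under finite sums. Each $W\in\mathcal S$ satisfies $Wx_i\subseteq W+V_0$.

Choose $W\in\mathcal S$ with $\dim(W\cap V_0)$ maximal, taking $W=0$ if $V_0=0$. It suffices to show that any $W'=\operatorname{supp}z\in\mathcal S$ containing $W$ equals $W$. Maximality gives $W'\cap V_0=W\cap V_0$, and hence $W'\cap(W+V_0)=W$.

For $\phi\in\operatorname{Hom}_U(V,U)$, put $z(\phi)=(1\otimes\phi)(z)\in X$. This depends only on $\phi|_{W'}$. Therefore
$$Y:=\{z(\phi):\phi(W)=0\}=\{z(\phi):\phi(W+V_0)=0\},$$
and $Y$ is a finite-dimensional right $U$-subspace of $X$.

If $\phi(W+V_0)=0$, then $a_iz(\phi)=z(\phi_i)$, where $\phi_i(v)=\phi(vx_i)$. Also $\phi_i(W)=0$. Thus $a_iY\subseteq Y$, and by (∗) the space $Y$ is stable under $D$. If $Y\ne0$, we get an embedding of $D$ in $\operatorname{End}(Y_U)$, contrary to the hypothesis. So $Y=0$, which means that $z\in X\otimes_UW$. ∎

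**Lemma 3.2.** *Under the same hypothesis, every $d_V$ is split injective.*

*Proof.* By the case $V_0=0$, the map $X\otimes_\Gamma d_V$ is injective for all $X$. So $M(V)=\operatorname{coker}d_V$ is flat. By the snake lemma, $M$ is an exact functor of $V$.

Next we show that $M(V)$ is Mittag-Leffler. This means that
$$\Big(\prod X_\lambda\Big)\otimes_\Gamma M(V)\to\prod\big(X_\lambda\otimes_\Gamma M(V)\big)$$
is injective for every family $(X_\lambda)$. An element of the kernel is represented by some $y\in((\prod X_\lambda)\otimes_UV_0)^r$, where $V_0$ is finite-dimensional and $y_\lambda=\partial z_\lambda$ for each $\lambda$. By Lemma 3.1, all the $z_\lambda$ are supported in one finite-dimensional $W$. They therefore define an element $z\in(\prod X_\lambda)\otimes_UW$, and $\partial z=y$.

A countably generated flat Mittag-Leffler module is projective [RG, II.2.2.2]. If $V$ is a cyclic bimodule, it has countable dimension over $U$, so $M(V)$ is projective. A general $V$ has a continuous well-ordered filtration with cyclic factors. Then $M(V)$ has such a filtration with projective factors, and so it is projective. ∎

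*Proof of Theorem B(1).* The inequality follows from Proposition 1.3 applied to $D^\circ$. If $D\subseteq M_m(U)$, then Lemma 1.1 applied to $\Lambda\subseteq M_m(\Gamma)$ gives equality.

Suppose there is no such embedding. By Lemma 3.2 and (1), we have $n\ge1$ and $\operatorname{pd}_\Gamma(V'\otimes_DN)\le n-1$ for every $\Gamma$-module $V'$. Any $\Gamma$-module $V$ embeds in $\tilde V=(V\otimes_DE^{-1})\otimes_DN$. So $\operatorname{Ext}^n_\Gamma(V,\Gamma)$ embeds in $\operatorname{Ext}^{n+1}_\Gamma(\tilde V/V,\Gamma)=0$. Hence $\operatorname{injdim}\Gamma\le n-1$. ∎

*Proof of Theorem B(2).* Finite index on either side implies $\operatorname{Htr}C=\operatorname{Htr}D$ [YZ, Proposition 1.5(c)]. For the converse, by symmetry it suffices to derive a contradiction from $\operatorname{Htr}C=n$ and $\dim({}_CD)=\infty$.

Take $U=C$ and $V=D$. If $\partial z=0$, then (∗) shows that $\operatorname{supp}z$ is a right ideal of $D$. It is finite-dimensional over $C$, so it is zero. Thus $d_D$ is injective with flat cokernel. Hence $n\ge1$, and by (1) the module $N$ has flat dimension at most $n-1$ over $C\otimes D^\circ$.

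By Lemma 1.1, $\operatorname{injdim}(C\otimes D^\circ)\ge\operatorname{Htr}C=n$. Part (1) therefore gives a nonzero $(D,C)$-bimodule $Y$ that is finite-dimensional over $C$. The $D$-bimodule $L=Y\otimes_CE$ is nonzero and finite-dimensional on the right. Let $L^*$ be its right dual. Then
$$D\subseteq\operatorname{End}(L_D)=L\otimes_DL^*\subseteq Z:=Y\otimes_CN\otimes_DL^* .$$

The functor $Y\otimes_C-\otimes_DL^*$ is exact, commutes with colimits, and takes free modules to free $\Lambda$-modules. So $Z$ has flat dimension at most $n-1$. Regarding (1) as a resolution of right modules, we obtain
$$0\neq\operatorname{Hom}_\Lambda(D,Z)=\ker(P^0\otimes_\Lambda Z\to P^1\otimes_\Lambda Z)=\operatorname{Tor}^\Lambda_n(N,Z)=0,$$
a contradiction. ∎

## 4. A splitting criterion

From now on $D$ is an arbitrary division algebra, and $\kappa=|D|+\aleph_0$. Call a $\Lambda$-module **small** if it has cardinality at most $\kappa$. The following proposition is the key to Theorem C.

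**Proposition 4.1.** *Let $f:F\to F'$ be a map of small free $\Lambda$-modules. If $\operatorname{Hom}_\Lambda(f,\Lambda)$ is surjective, then $f$ is split injective.*

This is a statement of Whitehead type, and it fails for general rings; compare [ES]. We first treat countable rings, then descent to subrings.

**Lemma 4.2.** *Let $R$ be a countable ring.*

1. *Let $F_\bullet$ be a nonnegative chain complex of countably generated free modules. If $H^i\operatorname{Hom}(F_\bullet,R)=0$, then $H^i\operatorname{Hom}(F_\bullet,L)=0$ for all free $L$.*
2. *If $\operatorname{injdim}R\le n$, then injective right modules have flat dimension at most $n$.*

*Proof.* Write $F_\bullet$ as an increasing union of subcomplexes $F^{(j)}$, each spanned by finitely many basis elements. Put $H^i_j=H^i\operatorname{Hom}(F^{(j)},R)$. For $L=R^{(J)}$ there is the Milnor sequence
$$0\to\varprojlim{}^1\,(H_j^{i-1})^{(J)}\to H^i\operatorname{Hom}(F_\bullet,L)\to\varprojlim\,(H^i_j)^{(J)}\to0 .$$
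A tower of countable abelian groups has $\varprojlim^1=0$ if and only if it satisfies the Mittag-Leffler condition [Gr]. That condition passes from a tower to a direct sum of copies of it, and so does the vanishing of $\varprojlim$. This proves (1).

For (2), let $F_\bullet$ resolve a cyclic module $M$. The groups $\operatorname{Ext}^{n+1}(M,R)$ and $\operatorname{Ext}^{n+2}(M,R)$ vanish. So the tower $(H^{n+1}_j)_j$ is Mittag-Leffler with zero limit. Hence for each $j$, some transition map into $H_j^{n+1}$ is zero. For an injective right module $I$, it follows that
$$\operatorname{Tor}_{n+1}^R(I,M)=\varinjlim H_{n+1}(I\otimes_R F^{(j)})=\varinjlim\operatorname{Hom}_{R^\circ}(H^{n+1}_j,I)=0.\qquad∎$$

For a division subring $D'\subseteq D$, put $k'=D'\cap k$ and $\Lambda'=D'\otimes_{k'}D'^\circ$. Call $D'$ **closed** if $D'\otimes_{k'}k\to D$ is injective.

Directed unions of closed subrings are closed. Every subset $Y\subseteq D$ lies in a closed subring of cardinality at most $|Y|+\aleph_0$. To build one, alternate countably often between two operations: generate a division ring, and adjoin the coefficients of one relation for each finite $k$-linearly dependent subset.

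**Lemma 4.3.** *Let $D'$ be closed.*

1. *$\Lambda$ is flat over $\Lambda'$ on both sides, and there is a left $\Lambda'$-linear map $\rho:\Lambda\to\Lambda'$ with $\rho(1)=1$. In particular, $\Lambda'\subseteq\Lambda$ and $\operatorname{injdim}\Lambda'\le\operatorname{injdim}\Lambda$.*
2. *Suppose that $k/k'$ is not algebraic, or that $D'$ and $k$ do not generate the division ring $D$. Then there is a surjective left $\Lambda'$-linear map $\eta:\Lambda\to\Lambda'$ with $\eta(1)=0$.*

*Proof.* Let $\Xi$ be a transcendence basis of $k/k'$, and put $K=k'(\Xi)$. The polynomial ring $D'[\Xi]\subseteq D$ is an Ore domain, with quotient ring $D_1\subseteq D$. Clearing denominators shows that $D_2=D_1\otimes_Kk$ embeds in $D$. It is a directed union of domains that are finite-dimensional over $D_1$. So it is the division ring generated by $D'$ and $k$. Consider
$$\Lambda'\to\Lambda_1=D_1\otimes_KD_1^\circ\to\Lambda_2=\Lambda_1\otimes_Kk=D_2\otimes D_2^\circ\to\Lambda .$$

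The last two extensions are free on both sides, with bases containing $1$. The ring $D_1$ is an Ore localization of $D'\otimes_{k'}K$. So $\Lambda_1$ is flat on both sides over $\Lambda'\otimes_{k'}K$, and hence over $\Lambda'$. This proves flatness.

Totally order the free abelian group $G$ on $\Xi$. Form the ring $\Lambda'((G))$ of series with well-ordered support. It contains the commuting division rings $D'((G))\supseteq D_1$ and $D'^\circ((G))\supseteq D_1^\circ$, and the two resulting copies of $K$ agree. We obtain a ring map $\Lambda_1\to\Lambda'((G))$. Taking the constant coefficient gives a $\Lambda'$-linear map $\Lambda_1\to\Lambda'$. Precompose it with the coordinate maps $\Lambda\to\Lambda_2\to\Lambda_1$ belonging to the basis element $1$. The result is $\rho$.

To obtain $\eta$ when $\Xi\neq\emptyset$, take the coefficient of an element of $\Xi$ instead. When $D_2\ne D$, use instead the coordinate map $\Lambda\to\Lambda_2$ of a basis element other than $1$. ∎

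*Proof of Proposition 4.1.* If $D$ is countable, apply Lemma 4.2(1) to the two-term complex $f$, with $L=F$. So assume $\kappa$ is uncountable.

**Step 1: a chain of subrings.** Write $D$ as the union of a continuous chain $(D_\gamma)_{\gamma<\kappa}$ of closed subrings with $|D_\gamma|\le|\gamma|+\aleph_0$. We can arrange that Lemma 4.3(2) applies to each $D_\gamma\subseteq D_{\gamma+1}$, with base field $k\cap D_{\gamma+1}$:

* If $|k|=\kappa$, put into $D_{\gamma+1}$ an element of $k$ that is transcendental over $k\cap D_\gamma$.
* If $|k|<\kappa$, put in an element outside the division ring generated by $k$ and $D_\gamma$.

This gives a continuous chain of subrings $\Lambda_\gamma$ with union $\Lambda$. It also gives $\Lambda_\gamma$-linear maps $\rho_\gamma,\eta_\gamma:\Lambda_{\gamma+1}\to\Lambda_\gamma$ and elements $t_\gamma\in\Lambda_{\gamma+1}$ with
$$\rho_\gamma(1)=1,\qquad\eta_\gamma(1)=0,\qquad\eta_\gamma(t_\gamma)=1 .$$

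**Step 2: coordinate functions.** Define $\pi_\gamma:\Lambda\to\Lambda_\gamma$ recursively. It is the identity on $\Lambda_\gamma$, it equals $\pi_\gamma\rho_\delta$ on $\Lambda_{\delta+1}$ for $\delta\ge\gamma$, and at limit ordinals we take unions. Put $\theta_\gamma=\eta_\gamma\pi_{\gamma+1}$. Then $\theta_\gamma$ is left $\Lambda_\gamma$-linear, vanishes on $\Lambda_\gamma$, and sends $t_\gamma$ to $1$.

For each $x\in\Lambda$, only finitely many $\theta_\gamma(x)$ are nonzero. To see this, induct on the least index of a subring containing $x$; this index is $0$ or a successor. If $x\in\Lambda_0$, all the values vanish. If $x\in\Lambda_{\delta+1}$, then $\theta_\gamma(x)=0$ for $\gamma>\delta$, while $\theta_\gamma(x)=\theta_\gamma(\rho_\delta x)$ for $\gamma<\delta$.

**Step 3: the splitting.** Choose bases $(e_j)$ of $F$ and $(e'_i)$ of $F'$, and write $f(e_j)=\sum_ic_{ji}e'_i$. There are at most $\kappa$ indices $j$, and each final segment of $\kappa$ has cardinality $\kappa$. So we can recursively choose distinct ordinals $\gamma(j)<\kappa$ with $c_{ji}\in\Lambda_{\gamma(j)}$ for all $i$.

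By hypothesis there is $\psi:F'\to\Lambda$ with $\psi f(e_j)=t_{\gamma(j)}$ for all $j$. Define a $\Lambda$-linear map $g:F'\to F$ by the finite sums
$$g(e'_i)=\sum_l\theta_{\gamma(l)}\big(\psi(e'_i)\big)\,e_l .$$
If $\gamma(l)\ge\gamma(j)$, the coefficient of $e_l$ in $gf(e_j)$ is
$$\sum_ic_{ji}\,\theta_{\gamma(l)}(\psi(e_i'))=\theta_{\gamma(l)}(t_{\gamma(j)})=\delta_{jl}.$$
So $gf$ is unitriangular with respect to a well-ordered basis. It is therefore invertible, and $f$ splits. ∎

## 5. Proof of Theorem C

By Lemma 1.2, $\operatorname{Htr}D\le\operatorname{H_2tr}D\le\beta(D)$. So we may assume $n=\operatorname{injdim}\Lambda<\infty$. We must show that $\beta(D)\le n$ and that $\operatorname{Ext}^n_\Lambda(D,\Lambda)\ne0$.

**Step 1. A small module $M$ of finite projective dimension has $\operatorname{pd}M\le n$.**

Let $p=\operatorname{pd}M\geq1$. By the Eilenberg swindle, $M$ has a resolution of length $p$ by small free modules. If $p>n$, then $\operatorname{Ext}^p(M,\Lambda)=0$. The last map of the resolution then splits by Proposition 4.1, a contradiction.

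**Step 2. A small flat module $M$ has $\operatorname{pd}M\le n$.**

We adapt an argument of Jensen [Je]. By Lazard's theorem, $M$ is a direct limit of finitely generated free modules $F_i$ over a directed set $J$ with $|J|\le\kappa$. We induct on $|J|$, the finite case being trivial.

By Iwamura's lemma, an infinite $J$ is the union of a continuous well-ordered chain of directed subsets $J_\gamma$ of smaller cardinality. The standard complex
$$C_p(J)=\bigoplus_{i_0\le\dots\le i_p}F_{i_0}$$
is a free resolution of $M$. Put $Z(J)=\operatorname{im}(C_{n+1}(J)\to C_n(J))$. By induction, each $Z(J_\gamma)$ is projective. These modules form a continuous chain with union $Z(J)$, and the factors have projective dimension at most $1$. By Auslander's lemma, $\operatorname{pd}Z(J)\le1$. So $\operatorname{pd}M<\infty$, and Step 1 applies.

**Step 3. Injective modules have flat dimension at most $n$.**

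Using the flip, it suffices to treat an injective right module $I$. Let $D'$ be a countable closed subring. By Lemma 4.3(1), $\operatorname{injdim}\Lambda'\le n$, and by flatness $I$ is injective over $\Lambda'$. Lemma 4.2(2) gives $\operatorname{Tor}_{n+1}^{\Lambda'}(I,-)=0$. The ring $\Lambda$ is the directed union of these $\Lambda'$. Hence, for every $\Lambda$-module $M$,
$$\operatorname{Tor}^\Lambda_{n+1}(I,M)=\varinjlim\operatorname{Tor}_{n+1}^{\Lambda'}(I,M)=0.$$

**Step 4. $\beta(D)\le n$.**

Embed $D$ in an injective $\Lambda$-module $I$. Since $|\Lambda|\le\kappa$, there is a small pure submodule $B\subseteq I$ containing $D$. By purity and Step 3, $B$ has flat dimension at most $n$. So its $n$th syzygy in a small free resolution is small and flat. Steps 2 and 1 now give $\operatorname{pd}B\le n$.

Fix this small $B$. By Lemma 1.2, every free $\Lambda$-module has injective dimension at most $n$. Let $\mathcal G$ be the class of small modules $G$ with $\operatorname{Ext}^{i}(G,F)=0$ for all $i>0$ and all free $F$. For $G\in\mathcal G$, dimension shifting gives the same vanishing against all modules of finite projective dimension.

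**Step 5. Each $G\in\mathcal G$ embeds in a small free module with cokernel in $\mathcal G$.**

Choose a small free module $F_0$ mapping onto $B\otimes_DG$. The kernel has finite projective dimension. So the embedding $\iota:G\to B\otimes_DG$ lifts to an embedding $G\to F_0$.

For $F$ free, the surjection $\operatorname{Hom}_D(B,F)\to F$ splits. By adjunction, every map $G\to F$ factors through $\iota$, and hence extends to $F_0$. Thus $\operatorname{Ext}^1(F_0/G,F)=0$. The higher groups vanish by dimension shifting.

**Step 6. $\operatorname{Ext}^n_\Lambda(D,\Lambda)\ne0$.**

If $n=0$, this holds because $D$ embeds in the projective module $B$. Let $n\ge1$, and suppose that $\operatorname{Ext}^n(D,\Lambda)=0$.

From a small free resolution of $D$, take an exact sequence $0\to G\to P\to Z\to0$ in which $P$ is free and $Z$ is the $(n-1)$st syzygy. Then $G\in\mathcal G$. Embed $G$ in $F_0$ as in Step 5, and form the pushout $Y$:
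$$0\to F_0\to Y\to Z\to0,\qquad 0\to P\to Y\to F_0/G\to0 .$$
The second sequence shows that $Y\in\mathcal G$. Embed $Y$ in $F_1$ as in Step 5, and let $f:F_0\to F_1$ be the composite. For every free $F$,
$$\operatorname{coker}\operatorname{Hom}(f,F)=\operatorname{coker}\big(\operatorname{Hom}(Y,F)\to\operatorname{Hom}(F_0,F)\big)=\operatorname{Ext}^1(Z,F)=\operatorname{Ext}^n(D,F).$$
This vanishes for $F=\Lambda$. By Proposition 4.1, $f$ splits, so it vanishes for every free $F$. Dimension shifting now gives $\operatorname{Ext}^i(D,X)=0$ whenever $i\ge n$ and $\operatorname{pd}X<\infty$.

Let $M$ be any $\Lambda$-module, and put $X=\operatorname{Hom}_{D^\circ}(M,\Lambda)$. The functor $-\otimes_DM$ is exact and preserves projectives, so
$$\operatorname{Ext}_\Lambda^i(L,X)\cong\operatorname{Ext}_\Lambda^i(L\otimes_DM,\Lambda)\quad\text{for all bimodules }L .$$
Thus $X$ has finite injective dimension. By Lemma 1.2, it then has finite projective dimension. Therefore $\operatorname{Ext}^n(M,\Lambda)=\operatorname{Ext}^n(D,X)=0$ for every $M$. This contradicts $\operatorname{injdim}\Lambda=n$. ∎

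## 6. Proof of Theorem D

Let $Q=D(t)$.

**Lower bound.** For a central regular nonunit $c$ of a ring $R$, Rees's lemma gives $\operatorname{injdim}R\ge\operatorname{injdim}R/(c)+1$. The element $c=t\otimes1-1\otimes t$ is regular in $Q^e$, because $Q^e$ is free over the domain $k(t)\otimes k(t)$. Moreover $Q^e/(c)=Q\otimes_{k(t)}Q^\circ$. The subring $D$ is closed in the $k(t)$-algebra $Q$. So Lemma 4.3(1) gives $\operatorname{Htr}Q\ge\operatorname{Htr}D+1$.

**Upper bound.** Assume $n=\operatorname{Htr}D<\infty$, and put $R=D\otimes Q^\circ$. Then $Q^e$ is an Ore localization of $R[t]$. For a $Q^e$-module $M$, the standard sequence
$$0\to R[t]\otimes_RM\to R[t]\otimes_RM\to M\to0$$
yields an exact sequence
$$\operatorname{Ext}^{i-1}_R(M,Q^e)\to\operatorname{Ext}^i_{Q^e}(M,Q^e)\to\operatorname{Ext}^i_R(M,Q^e).$$
As an $R$-module, $Q^e$ is free. By Theorem C and Lemma 1.2, its injective dimension over $R$ is at most $n$. Hence $\operatorname{Htr}Q\le n+1$.

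**The skew case.** Let $\operatorname{char}k\ne2$, let $K=\bigcup_mk(x^{1/2^m})$, and define $\alpha(x^q)=x^{2q}$. The extension $K/k(x)$ is separable algebraic of countably infinite degree. So $\operatorname{injdim}(K\otimes_{k(x)}K)=1$ by [YZ, Proposition 7.1]. Rees's lemma then gives $\operatorname{Htr}K\ge2$.

On the other hand, $Q=K(t;\alpha)$ is the quotient division ring of $kG$, where $G=\langle x,t\mid txt^{-1}=x^2\rangle$. This group has cohomological dimension $2$, so the group ring $Q^\circ[G]$ has global dimension at most $2$. The same bound holds for its Ore localization $Q^e$. By Lemma 1.1,
$$2\le\operatorname{Htr}K\le\operatorname{Htr}K(t;\alpha)\le2 .\qquad∎$$

## References

* [Ba] D. Ballas, *On certain homological finiteness conditions*, Comm. Algebra 45 (2017).
* [BDT] A. Bahlekeh, F. Dembegioti, O. Talelli, *Gorenstein dimension and proper actions*, Bull. London Math. Soc. 41 (2009).
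* [Be] J. P. Bell, *Division algebras of Gelfand–Kirillov dimension two*, arXiv:math/0702119.
* [Br] K. S. Brown, *Homological criteria for finiteness*, Comment. Math. Helv. 50 (1975).
* [ES] P. C. Eklof, S. Shelah, *Whitehead modules over large principal ideal domains*, arXiv:math/0011230.
* [ET] I. Emmanouil, O. Talelli, *On the flat length of injective modules*, J. London Math. Soc. 84 (2011).
* [Fa] F. T. Farrell, *Poincaré duality and groups of type (FP)*, Comment. Math. Helv. 50 (1975).
* [Gr] B. I. Gray, *Spaces of the same n-type, for all n*, Topology 5 (1966).
* [Je] C. U. Jensen, *On the vanishing of $\varprojlim^{(i)}$*, J. Algebra 15 (1970).
* [LT] N. Lauritzen, J. F. Thomsen, *Bimodule duality and Artin's problem for skew field extensions*, arXiv:2610.15469.
* [Ra] A. Ranicki, *Finite domination and Novikov rings*, Topology 34 (1995).
* [Re] R. Resco, *Transcendental division algebras and simple Noetherian rings*, Israel J. Math. 32 (1979).
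* [RG] M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971).
* [Sc] A. H. Schofield, *Stratiform simple Artinian rings*, Proc. London Math. Soc. 53 (1986).
* [St] R. Strebel, *A remark on subgroups of infinite index in Poincaré duality groups*, Comment. Math. Helv. 52 (1977).
* [YZ] A. Yekutieli, J. J. Zhang, *Homological transcendence degree*, Proc. London Math. Soc. 93 (2006); arXiv:math/0412013.
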